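\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\chr}{{\mathsf{c}}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qdim}{\mathrm{qdim}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\lcoev}{\mathrm{coev}}
\newcommand{\rcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\ldual}[1]{{}^{\vee}\!#1}
\newcommand{\rdual}[1]{{#1}^\vee}
\newcommand{\lldual}[1]{{}^{\vee\vee}\!#1}
\newcommand{\rrdual}[1]{{#1}^{\vee\vee}}

\begin{document}

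\title{An elementary construction of chromatic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino, Geer, Patureau-Mirand, and Virelizier proved that every finite tensor category has left and right chromatic maps, using the central Hopf monad and Shimizu's theory of integrals. We give a one-page proof of their theorem which needs no coends, monads, or integrals. The defining equation is first solved on simple objects by choosing splittings. The error on the other objects is then a unipotent natural automorphism, and composing with its inverse gives a chromatic map.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect-intro}
Chromatic maps replace the Kirby color when the categories used in quantum topology are no longer semisimple. They enter the 3-manifold invariants of~\cite{CGPT}, the non-compact (2+1)-TQFTs of~\cite{CGPV2}, the skein (3+1)-TQFTs of~\cite{CGHP1}, and the open-closed theories of~\cite{RW}. Costantino, Geer, Patureau-Mirand, and Virelizier defined left and right chromatic maps in an arbitrary finite tensor category $\cc$ and proved that they exist, see \cite[Theorem 2.2]{CGPV1} and \cite[Theorem 4.2]{CGPV2}. Their proof constructs an integral of the central Hopf monad of $\cc$ (see~\cite{BV}), obtains from a theorem of Shimizu \cite[Theorem 4.8]{Sh} a cointegral pairing non-trivially with it, and lifts this cointegral to a chromatic map. The other treatments known to us also rest on integrals. The proof for unimodular ribbon categories in \cite[Theorem 2.15]{CGHP1} uses the integral of the coend, the account in \cite[Section 2]{RW} follows the Hopf monad argument, and the graded version in~\cite{CGHP2} is deduced from the ungraded one.

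In this paper, we prove the existence theorem (Theorem~\ref{thm-chromatic}) directly and in the same generality. The defining equation of a chromatic map $c$ based at a projective object $P$ has the form $T(c)=\id$, where $T(c)$ is a natural endomorphism of the exact functor $-\otimes P$. Since $S\otimes P$ is both projective and injective, it is easy to write down a morphism $c_0$ such that $T(c_0)$ is the identity at every simple object~$S$. Then $T(c_0)$ is unipotent, and composing $c_0$ with a component of $T(c_0)^{-1}$ solves the equation. Apart from the lemmas of Schur and Fitting, the argument uses only the textbook properties recalled in Sections~\ref{sect-conventions} and~\ref{sect-finite-tensor}. As in~\cite{CGPV1}, it follows that spherical finite tensor categories have chromatic maps (Corollary~\ref{cor-chromatic}).

Several ingredients have antecedents. In the pivotal setting, \cite[Section 1]{CGPV2} expands the defining equation in dual bases, and splits an epimorphism $G\otimes P\to P$ in order to change the base of a given chromatic map. The operator $T$ is an analogue of the relative trace in Higman's criterion for projectivity~\cite{Hi}. Our reduction to simple objects is close in spirit to a lemma of Mazorchuk and Miemietz \cite[Lemma 13]{MM}: an exact endofunctor of the category of modules over a finite dimensional algebra which sends simple modules to projective ones is given by a projective bimodule. The proofs below do not rely on any of these results.

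Section~\ref{sect-chromatic} contains the definitions and the statements. In Section~\ref{sect-proofs}, we give the proofs and carry out the construction in two examples.

\section{Chromatic maps}\label{sect-chromatic}

The ground field $\kk$ is algebraically closed, of any characteristic. Our notation is that of~\cite{CGPV1}.

\subsection{Conventions on duals}\label{sect-conventions}
Associativity and unit constraints are omitted. An object $Y$ of a rigid monoidal category $\cc$ has a left dual $\ldual{Y}$ and a right dual $\rdual{Y}$, with structure morphisms
\begin{align*}
& \lev_Y\co \ldual{Y} \otimes Y \to \un , && \lcoev_Y \co \un \to Y \otimes \ldual{Y},\\
& \rev_Y\co Y \otimes \rdual{Y} \to \un, && \rcoev_Y \co \un \to \rdual{Y} \otimes Y.
\end{align*}
By the zigzag identities, the following maps are bijective:
\begin{equation}\label{eq-duality}
\begin{aligned}
\Hom_\cc(X\otimes Y,\un)&\to \Hom_\cc(X,\ldual{Y}), & f&\mapsto (f\otimes \id_{\ldual{Y}})(\id_X\otimes \lcoev_Y),\\
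\Hom_\cc(W,X\otimes \ldual{Y})&\to \Hom_\cc(W\otimes Y,X), & g&\mapsto (\id_X\otimes \lev_Y)(g\otimes \id_Y).
\end{aligned}
\end{equation}

\subsection{Finite tensor categories}\label{sect-finite-tensor}
From now on, $\cc$ is a \emph{finite tensor category} in the sense of~\cite{EGNO}. Thus $\cc$ is a $\kk$-linear abelian category with finite dimensional hom-spaces, objects of finite length, enough projectives, and finitely many simple objects up to isomorphism, and it carries a $\kk$-bilinear rigid monoidal structure with $\End_\cc(\un)=\kk$. We write $\Proj$ for the full subcategory of projective objects. A \emph{projective generator} is an object $G\in\Proj$ for which $\Hom_\cc(G,-)$ is faithful.

We use three basic consequences of rigidity, see \cite[Propositions 4.2.1, 4.2.12, and 6.1.3]{EGNO}:
\begin{enumerate}
\item[(F1)] the monoidal product is exact in each variable;
\item[(F2)] if $P$ is projective, then so are $X\otimes P$ and $P\otimes X$ for all $X\in\cc$;
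\item[(F3)] projective objects are injective, and their duals are projective.
\end{enumerate}

An indecomposable projective object is the projective cover of its unique simple quotient. By (F3), it is also the injective hull of its unique simple subobject. The unit object is simple \cite[Theorem 4.3.8]{EGNO}. We fix a projective cover $\varepsilon\co P_0\to\un$ and a monomorphism $\eta\co\alpha\to P_0$ with $\alpha$ simple. The object $\alpha$ is invertible \cite[Section 6.4]{EGNO} and is called the \emph{distinguished invertible object}. By Schur's lemma and the uniqueness of covers and hulls,
\begin{equation}\label{eq-homs}
\Hom_\cc(P_0,\un)=\kk\,\varepsilon,\quad \Hom_\cc(\alpha,P_0)=\kk\,\eta,\quad \Hom_\cc(R,\un)=0=\Hom_\cc(\alpha,R)
\end{equation}
for every $R\in\Proj$ with no direct summand isomorphic to $P_0$.

\subsection{Left and right chromatic maps}\label{subsect-chromatic}
The definition of chromatic maps involves the natural transformations of \cite[Lemma 2.1]{CGPV1}. We need them only on projective objects, where they have an explicit form.

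\begin{lem}\label{lem-Lambda}
There is a unique pair of natural transformations
$$
\{\Lambda_Q^l \co Q \otimes \alpha \to Q\}_{Q \in \Proj}, \qquad \{\Lambda_Q^r \co \alpha \otimes Q \to Q\}_{Q \in \Proj}
$$
which vanish at the indecomposable projective objects not isomorphic to $P_0$ and satisfy $\Lambda^l_{P_0}=\varepsilon\otimes\eta$ and $\Lambda^r_{P_0}=\eta\otimes\varepsilon$.

Write $Q\in\Proj$ as $P_0^{\oplus n}\oplus R$, where $R$ has no summand isomorphic to $P_0$, and let $\iota_j$ and $\pi_j$ be the inclusion and projection of the $j$-th copy of $P_0$. Then the morphisms $x^j=\varepsilon\pi_j$ form a basis of $\Hom_\cc(Q,\un)$, the morphisms $x_j=\iota_j\eta$ form a basis of $\Hom_\cc(\alpha,Q)$, and
$$
\Lambda^l_Q=\sum_{j=1}^n x^j\otimes x_j, \qquad \Lambda^r_Q=\sum_{j=1}^n x_j\otimes x^j.
$$
\end{lem}
The short verification is in Section~\ref{proof-lem-Lambda}.

Consider a projective object $P$ and a projective generator $G$. A morphism
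$$
\chr_P^l\co \lldual{G} \otimes P\to \alpha \otimes G \otimes P
$$
is a \emph{left chromatic map} based at $P$ for $G$ if every $X\in\cc$ satisfies
\begin{multline}\label{eq-left}
(\id_X \otimes \lev_G \otimes \id_P)(\Lambda^l_{X \otimes \ldual{G}} \otimes \id_{G \otimes P})\\
\circ(\id_{X \otimes \ldual{G}} \otimes \chr_P^l) (\id_X \otimes \lcoev_{\ldual{G}} \otimes \id_P)=\id_{X \otimes P}.
\end{multline}
A morphism
$$
\chr_P^r\co P \otimes \rrdual{G}\to P \otimes G \otimes \alpha
$$
is a \emph{right chromatic map} based at $P$ for $G$ if every $X\in\cc$ satisfies
\begin{multline}\label{eq-right}
(\id_P \otimes \rev_G \otimes  \id_X)(\id_{P \otimes G} \otimes \Lambda^{r}_{\rdual{G} \otimes X})\\
\circ(\chr_P^r \otimes \id_{\rdual{G} \otimes X}) (\id_P \otimes \rcoev_{\rdual{G}} \otimes \id_X)=\id_{P \otimes X}.
\end{multline}
The objects $X\otimes\ldual{G}$ and $\rdual{G}\otimes X$ are projective by (F2) and (F3). So the extension of $\Lambda^l$ and $\Lambda^r$ to all of $\cc$ made in~\cite{CGPV1} plays no role in these equations, and the above definitions agree with those of \cite[Section 2.4]{CGPV1}.

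\begin{thm}[{\cite[Theorem 2.2]{CGPV1}}]\label{thm-chromatic}
Let $\cc$ be a finite tensor category, $P$ a projective object, and $G$ a projective generator. Then left and right chromatic maps based at $P$ for $G$ exist.
\end{thm}
Our proof of this theorem is in Section~\ref{sect-proof-chromatic}.

\subsection{The spherical case}\label{sect-spherical}
Suppose that $\cc$ is \emph{spherical} as in \cite[Section 2.5]{CGPV1}: it is pivotal, $\alpha=\un$, and $\Proj$ carries a non-degenerate two-sided modified trace $\mt=\{\mt_Q\co\End_\cc(Q)\to\kk\}_{Q\in\Proj}$, normalized by $\mt_{P_0}(\eta\varepsilon)=1$. In particular, $\mt$ is cyclic, that is, $\mt_Q(gf)=\mt_{Q'}(fg)$ for $f\co Q\to Q'$ and $g\co Q'\to Q$ in $\Proj$. We write $G^*=\ldual{G}=\rdual{G}$.

For $Q\in\Proj$, put $\Lambda^\mt_Q=\sum_j y_jy^j$, where $(y^j)_j$ and $(y_j)_j$ are any bases of $\Hom_\cc(Q,\un)$ and $\Hom_\cc(\un,Q)$ with $\mt_Q(y_jy^k)=\delta_{j,k}$. In~\cite{CGPT,CGPV2}, an endomorphism $\chr_P$ of $G\otimes P$ is called a \emph{chromatic map} based at $P$ for $G$ if every $X\in\cc$ satisfies
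\begin{equation}\label{eq-spherical}
(\id_X \otimes \lev_G \otimes \id_P)(\Lambda^{\mt}_{X \otimes G^*} \otimes \chr_P) (\id_X \otimes \rcoev_G \otimes \id_P)=\id_{X \otimes P}.
\end{equation}

\begin{cor}[{\cite[Corollary 2.5]{CGPV1}}]\label{cor-chromatic}
In a spherical finite tensor category, there is a chromatic map based at any projective object $P$ for any projective generator $G$.
\end{cor}
\begin{proof}
By cyclicity, the bases of Lemma~\ref{lem-Lambda} satisfy $\mt_Q(x_jx^k)=\mt_{P_0}(\eta\varepsilon\pi_k\iota_j)=\delta_{j,k}$. Hence $\Lambda^\mt_Q=\sum_j x_jx^j=\Lambda^l_Q$. The morphism $\phi=(\rev_G\otimes\id_{G^{**}})(\id_G\otimes\lcoev_{G^*})$ from $G$ to $G^{**}$ satisfies $(\id_{G^*}\otimes\phi)\rcoev_G=\lcoev_{G^*}$. So if $\chr_P^l$ solves \eqref{eq-left}, then $\chr_P=\chr^l_P(\phi\otimes\id_P)$ solves~\eqref{eq-spherical}.
\end{proof}

\section{Proofs}\label{sect-proofs}

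Sections~\ref{proof-lem-Lambda} and~\ref{sect-proof-chromatic} contain the proofs of Lemma~\ref{lem-Lambda} and Theorem~\ref{thm-chromatic}. Section~\ref{sect-examples} only serves as an illustration.

\subsection{Proof of Lemma~\ref*{lem-Lambda}}\label{proof-lem-Lambda}
We treat $\Lambda^l$, the case of $\Lambda^r$ being symmetric. Choose representatives of the indecomposable projective objects, one of them being~$P_0$. Every projective object is a finite direct sum of these. So the prescribed values extend uniquely by additivity to a natural transformation on $\Proj$, provided that
$$
f\Lambda^l_Q=\Lambda^l_{Q'}(f\otimes\id_\alpha)
$$
for all morphisms $f\co Q\to Q'$ between representatives. Unless $Q=Q'=P_0$, both sides vanish by~\eqref{eq-homs}. If $Q=Q'=P_0$, then Fitting's lemma gives $f=t\,\id_{P_0}+N$ with $t\in\kk$ and $N$ nilpotent. Composition with $N$ is nilpotent, hence zero, on the one-dimensional spaces $\Hom_\cc(P_0,\un)$ and $\Hom_\cc(\alpha,P_0)$. So both sides equal $t\,\varepsilon\otimes\eta$.

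For $Q=P_0^{\oplus n}\oplus R$, the families $(x^j)_j$ and $(x_j)_j$ are bases by~\eqref{eq-homs}, and additivity gives $\Lambda^l_Q=\sum_j\iota_j(\varepsilon\otimes\eta)(\pi_j\otimes\id_\alpha)=\sum_j x^j\otimes x_j$. \qed

\subsection{Proof of Theorem~\ref*{thm-chromatic}}\label{sect-proof-chromatic}
Reversing the monoidal product of $\cc$ exchanges \eqref{eq-left} and~\eqref{eq-right}, so it is enough to construct a left chromatic map. Put $U=\lldual{G}$ and $V=\alpha\otimes G$. For any morphism $c\co U\otimes P\to V\otimes P$, let $T(c)_X\in\End_\cc(X\otimes P)$ be the left-hand side of \eqref{eq-left} with $c$ in place of $\chr^l_P$. It is natural in $X$ because $\Lambda^l$ is natural. We have to solve $T(c)=\id$.

\medskip
\noindent\emph{Step 1: rewriting the equation.}
Apply Lemma~\ref{lem-Lambda} to $Q=X\otimes\ldual{G}$. The bijections~\eqref{eq-duality} turn $(x^j)_j$ and $(x_j)_j$ into bases
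$$
a_{X,j}=(x^j\otimes\id_U)(\id_X\otimes\lcoev_{\ldual{G}}), \qquad b_{X,j}=(\id_X\otimes\lev_G)(x_j\otimes\id_G)
$$
of $\Hom_\cc(X,U)$ and $\Hom_\cc(V,X)$, both indexed by $1\leq j\leq n_X$. The interchange law gives $(x^j\otimes x_j\otimes\id_{G\otimes P})(\id_Q\otimes c)=(x_j\otimes\id_{G\otimes P})\,c\,(x^j\otimes\id_{U\otimes P})$, and so
\begin{equation}\label{eq-T}
T(c)_X=\sum_{j=1}^{n_X}(b_{X,j}\otimes\id_P)\,c\,(a_{X,j}\otimes\id_P).
\end{equation}
Since $\alpha$ is invertible, $V$ is a projective generator. Hence $n_X\geq 1$ whenever $X\neq0$.

\medskip
\noindent\emph{Step 2: a solution on simple objects.}
Let $I$ be a set of representatives of the simple objects. The morphism
$$
a\co \bigoplus_{S\in I}S^{\oplus n_S}\to U
$$
with components $a_{S,j}$ is a monomorphism. Indeed, otherwise some $S\in I$ would embed in its kernel. By Schur's lemma, this embedding would be given by scalars $t_1,\dots,t_{n_S}$, not all zero, with $\sum_jt_ja_{S,j}=0$, contradicting linear independence.

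Let $S\in I$. By (F2) and (F3), the object $S\otimes P$ is projective and injective. By~(F1), $a\otimes\id_P$ is a monomorphism. So the projection of its source onto the first copy of $S\otimes P$ extends to a morphism $r_S\co U\otimes P\to S\otimes P$. This means that for all $S'\in I$ and $1\leq j\leq n_{S'}$,
$$
r_S(a_{S',j}\otimes\id_P)=\begin{cases}\id_{S\otimes P}&\text{if $S'=S$ and $j=1$,}\\ 0&\text{otherwise.}\end{cases}
$$
The morphism $b_{S,1}\co V\to S$ is nonzero, hence an epimorphism. By (F1), so is $b_{S,1}\otimes\id_P$, which therefore has a section $s_S\co S\otimes P\to V\otimes P$. Put
$$
c_0=\sum_{S\in I}s_Sr_S\co U\otimes P\to V\otimes P \qquad\text{and}\qquad \theta=T(c_0).
$$
For $S\in I$, we have $c_0(a_{S,j}\otimes\id_P)=\delta_{j,1}\,s_S$, and so \eqref{eq-T} gives
\begin{equation}\label{eq-simple}
\theta_S=(b_{S,1}\otimes\id_P)\,s_S=\id_{S\otimes P}.
\end{equation}

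\medskip
\noindent\emph{Step 3: the correction.}
Let $0=X_0\subset\dots\subset X_\ell=X$ be a composition series of an object $X$. By (F1), the objects $X_k\otimes P$ filter $X\otimes P$ with quotients $(X_k/X_{k-1})\otimes P$. By naturality and~\eqref{eq-simple}, $\theta_X$ preserves this filtration and induces the identity on each quotient. Thus $(\id-\theta_X)^\ell=0$, and so $\theta$ is a natural automorphism of $-\otimes P$. Define
$$
\chr^l_P=c_0\,\theta_U^{-1}=c_0\sum_{k\geq0}(\id-\theta_U)^k,
$$
the sum being finite. For every $X\in\cc$,
\begin{align*}
T(\chr^l_P)_X&\overset{(i)}{=}\sum_j(b_{X,j}\otimes\id_P)\,c_0\,\theta_U^{-1}\,(a_{X,j}\otimes\id_P)\\
&\overset{(ii)}{=}\sum_j(b_{X,j}\otimes\id_P)\,c_0\,(a_{X,j}\otimes\id_P)\,\theta_X^{-1}
\overset{(iii)}{=}\theta_X\theta_X^{-1}=\id_{X\otimes P},
\end{align*}
where $(i)$ and $(iii)$ are instances of \eqref{eq-T}, and $(ii)$ is the naturality of $\theta^{-1}$ with respect to $a_{X,j}\co X\to U$. Hence $\chr^l_P$ is a left chromatic map based at $P$ for $G$. \qed

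\subsection{The construction in two examples}\label{sect-examples}
In both examples the category is pivotal, $\alpha=\un$, and we identify $U$ and $V$ with $G$.

\begin{exa}
Suppose that $\cc$ is a spherical fusion category. Take $\varepsilon=\eta=\id_\un$ and $G=\bigoplus_{S\in I}S$, with inclusions $i_S$ and projections $p_S$. Then $n_S=1$, and we may choose $a_{S,1}=i_S$ and $b_{S,1}=\qdim(S)^{-1}p_S$. In Step~2, we may take $r_S=p_S\otimes\id_P$ and $s_S=\qdim(S)\,i_S\otimes\id_P$. As all objects are semisimple, $\theta=\id$ and
$$
\chr^l_P=c_0=\bigoplus_{S\in I}\qdim(S)\,\id_S\otimes\id_P.
$$
This is the Kirby color, as in \cite[Example 2.7]{CGPV1}.
\end{exa}

\begin{exa}
Step 3 cannot be omitted in general. Let $\kk$ have characteristic $p>0$ and let $\cc$ be the category of finite dimensional representations of a finite $p$-group~$\Gamma$. The only simple object is $\un$. Take $P=G=P_0=\kk\Gamma$, with $\varepsilon$ the augmentation and $\eta(1)=\sum_{h\in\Gamma}h$. Then $\Lambda^l$ is the action of $\sum_{h\in\Gamma} h$, and we may choose $a_{\un,1}=\eta$ and $b_{\un,1}=\varepsilon$. Any $\gamma\in\Gamma$ gives a possible choice in Step~2:
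$$
r_\un(g\otimes y)=\delta_{g,y\gamma}\,y, \qquad s_\un(y)=y\otimes y \qquad (g,y\in\Gamma).
$$
For $x\in X$ and $y\in\Gamma$, we get
$$
\theta_X(x\otimes y)=\sum_{h\in\Gamma}\delta_{hy\gamma,y}\,hx\otimes y=y\gamma^{-1}y^{-1}x\otimes y.
$$
So $c_0$ is a chromatic map only if $\gamma=1$. For every $\gamma$, Step~3 gives
$$
\chr^l_P(g\otimes y)=c_0(y\gamma y^{-1}g\otimes y)=\delta_{g,y}\,y\otimes y,
$$
which is the map obtained from the integral of $\kk\Gamma$ in \cite[Example 2.3]{CGPV1}.
\end{exa}

\end{document}
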